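\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Arbitrary volume and prescribed asymptotic behavior]{Conformal metrics in $\R^n$ with constant $Q$-curvature, arbitrary volume and prescribed asymptotic behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}
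\subjclass{35J30, 53A30, 35J91}
\keywords{conformal geometry, constant $Q$-curvature, nonradial solutions}

\begin{abstract}
A solution of $(-\Delta)^{n/2}u=(n-1)!e^{nu}$ in $\R^n$ with finite volume $V=\int e^{nu}dx$ behaves at infinity like a polynomial plus a logarithm. We prove that for any $n\ge5$ and {\sl any} $V>0$, the terms of degree at least three of this polynomial can be prescribed, without symmetry assumption. Our hypotheses are also necessary when $V$ exceeds the volume of the sphere. We show moreover that one single coercive polynomial can be attained with {\sl every} volume if and only if $n\ge7$.
\end{abstract}

\maketitle

\section{Introduction}
Let $n\ge3$. The metric $g_u=e^{2u}|dx|^2$ on $\R^n$ has the $Q$-curvature of the unit sphere $\Sp^n$ and finite volume when
\begin{equation}\label{eq}
(-\Delta)^{\frac n2}u=(n-1)!\,e^{nu}\;\;\mbox{in }\R^n,\qquad V=\int_{\R^n}e^{nu}dx<\infty .
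\end{equation}
For odd $n$, the equation is understood as in \cite{H2}. The stereographic projection gives the spherical solutions $\ln\frac{2\lambda}{1+\lambda^2|x-x_0|^2}$, whose volume is $|\Sp^n|$. The structure of general solutions is known from the works of Lin \cite{L}, Xu \cite{X}, Martinazzi \cite{M1}, Jin, Maalaoui, Martinazzi \& Xiong \cite{JMMX} and Hyder \cite{H3}.

\begin{thmA}
Any solution of \eqref{eq} is smooth and satisfies
\begin{equation}\label{int}
u(x)=\frac{2}{|\Sp^n|}\int_{\R^n}\ln\frac{1+|y|}{|x-y|}\,e^{nu(y)}dy-P(x)+c,
\end{equation}
where $P$ is a polynomial, bounded from below, with $\deg P\le n-1$. At infinity, $u+P=-\big(2V/|\Sp^n|+o(1)\big)\ln|x|$. Moreover, $P$ is constant if and only if $u$ is spherical.
\end{thmA}

Conversely, a continuous finite volume solution of \eqref{int} with $\deg P\le n-1$ solves \eqref{eq}. One would like to know which pairs $(P,V)$ occur, that is, to understand the sets
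$$\V(P)=\big\{V>0:\ \mbox{some solution of \eqref{eq} with volume $V$ satisfies \eqref{int}}\big\}.$$
We call $P$ {\sl coercive} if $P(x)\to+\infty$ as $|x|\to\infty$. In this case \eqref{int} gives
\begin{equation}\label{asy}
u(x)=-P(x)-\frac{2V}{|\Sp^n|}\ln|x|+C+o(1)\quad\mbox{as }|x|\to\infty .
\end{equation}

Below the volume of the sphere, the first non-spherical examples are due to Chang \& Chen \cite{CC}. Wei \& Ye \cite{WY}, Hyder \& Martinazzi \cite{HM} and Hyder \cite{H1} then obtained

\begin{thmB}
If $P$ is coercive and $\deg P\le n-1$, then $(0,|\Sp^n|)\subset\V(P)$.
\end{thmB}

Volumes larger than $|\Sp^n|$ are impossible for $n=3,4$, see \cite{JMMX,L}. Martinazzi \cite{M3} discovered that all large volumes occur in $\R^6$. Huang \& Ye \cite{HY} obtained every $V>0$ for $n=2m$ with $m\ge3$ odd, and Hyder \cite{H2} extended this to all $n\ge5$. Hyder can also prescribe a radial polynomial, up to undetermined multiples of $|x|^2$ and $|x|^4$. All these solutions are radial, and as far as we know, no other solution with $V>|\Sp^n|$ has been constructed; see \cite{GH,HYZ} for recent accounts. The problem of extending Theorem B to $V\ge|\Sp^n|$ was raised in \cite{HM}.

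\medskip
Our first result removes the symmetry, and leaves all the terms of degree at least three untouched.

\begin{thm}\label{main}
Let $n\ge5$ and let $P$ be a polynomial such that
\begin{equation}\label{hyp}
3\le\deg P\le n-1,\qquad P(x)\ge-C_0(1+|x|^2)\;\;\mbox{for some }C_0>0.
\end{equation}
Then there is a quadratic form $q$ with the following property. Given any $V_0>0$, for all large $t$ the polynomial $P+tq$ is coercive and
$$(0,V_0]\subset\V(P+tq).$$
\end{thm}

The quadratic correction cannot be omitted, nor replaced by an affine one, because the Pohozaev identity gives $\V(P)\subset(0,|\Sp^n|)$ for convex coercive $P$. The hypothesis \eqref{hyp} is sharp as well.

\begin{cor}\label{cor}
Let $n\ge5$, $V>|\Sp^n|$ and $\deg P\le n-1$. Then $V\in\V(P+q)$ for some polynomial $q$ of degree at most two if and only if \eqref{hyp} holds. Furthermore, for every $V>0$, some solution of \eqref{eq} with volume $V$ is invariant under no Euclidean isometry other than the identity.
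\end{cor}

For large multiples of a generic coercive polynomial, the number of critical points decides whether a correction is needed.

\begin{thm}\label{morse}
Let $n\ge5$ and let $P$ be a coercive polynomial with $\deg P\le n-1$, whose critical points are nondegenerate. Given $V_0\ge|\Sp^n|$, the following holds for all large $\lambda$.
\begin{itemize}
\item[(i)] If $P$ has only one critical point, then $\V(\lambda P)\cap(0,V_0]=(0,|\Sp^n|)$.
\item[(ii)] Otherwise, $\V(\lambda P)$ contains every $V\in(0,V_0]$ which is not an integer multiple of $|\Sp^n|$. If in addition $\Delta P>0$ at the critical points, it contains the whole interval $(0,V_0]$.
\end{itemize}
\end{thm}

In these statements, as in \cite{M3,HY,H2}, the polynomial changes when the volume grows. This is unavoidable for radial solutions. Indeed, by the Pohozaev identity, $\V(P)$ is bounded whenever $x\cdot\nabla P$ is bounded from below. Without symmetry, a second critical dimension appears.

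\begin{thm}\label{univ}
Let $n\ge3$. There exists a coercive polynomial $P$ with $\deg P\le n-1$ and $\V(P)=(0,\infty)$ if and only if $n\ge7$. More precisely:
\begin{itemize}
\item[(i)] Let $n\ge7$ and $x=(y,z)\in\R^2\times\R^{n-2}$. If $\lambda$ is large enough, depending only on $n$, then $\V(P)=(0,\infty)$ for
\begin{equation}\label{P6}
P=\lambda\big[z_1(|y|^2-1)-z_2\big]^2+\lambda\big(z_1-1-z_2^2\big)^2+|y|^2+\sum_{i=2}^{n-2}z_i^2 .
\end{equation}
\item[(ii)] If $P$ is coercive and $\deg P\le\min\{4,n-1\}$, then $\V(P)$ is bounded.
\end{itemize}
\end{thm}

Our approach is to treat \eqref{int} as a mean field equation. Theorems \ref{main} and \ref{morse} rely on the method of formal barycenters of Djadli \& Malchiodi \cite{DM} (see \cite{N} for arbitrary dimension) and on Struwe's monotonicity argument \cite{S}. As $\R^n$ is contractible, the topology has to come from the sublevel sets of the polynomial. The volumes $k|\Sp^n|$ are reached by finding from which side blow-up can occur, an idea which we take from Chen \& Lin \cite{CLin}. To exclude the escape of mass to infinity, and to prove Theorem \ref{univ} (ii), we use Pohozaev identities with vector fields adapted to $P$. These fields are built with the Lipschitz selection theorem of Fefferman \& Shvartsman \cite{FS}.

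\section{Proof of Theorem \ref{main}}
\subsection{Preliminaries}
We identify a density $\rho$ with the measure $\rho\,dx$, and we fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Recall (see \cite{G}) that a coercive polynomial satisfies
\begin{equation}\label{gorin}
P(x)\ge c|x|^\kappa-C\quad\mbox{with }c,\kappa>0.
\end{equation}

Let $P$ be coercive, $W=nP+\tau\ln(1+|x|^2)$ with $\tau\in\R$, and $\beta>0$. An {\sl equilibrium} for $(W,\beta)$ is a continuous probability density $\rho$, decaying faster than any power of $|x|$, such that for some constant $A>0$,
\begin{equation}\label{mf}
\rho=Ae^{-W-\beta U_\rho},\qquad U_\rho(x):=\int_{\R^n}\ln|x-y|\,\rho(y)dy .
\end{equation}
Then $U_\rho$ is $C^1$ with bounded gradient, and $U_\rho=\ln|x|+o(1)$ at infinity. Setting $e^{nu}=V\rho$, we see from Theorem A that, if $\deg P\le n-1$,
$$V\in\V(P)\iff\mbox{there is an equilibrium for $(nP,\beta)$ with }\beta=\frac{2nV}{|\Sp^n|}.$$
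Note also that $\V(P)$ is unchanged if we compose $P$ with a rotation or a dilation.

For a Lipschitz vector field $X$, put
$$H_X(x,y)=\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}.$$
Expanding $\int\dv(\rho X)=0$ and symmetrizing the double integral, as in \cite{OS}, we get for any equilibrium the Pohozaev identity
\begin{equation}\label{poho}
\int X\cdot\nabla W\,d\rho+\frac\beta2\iint H_X\,d\rho\,d\rho=\int\dv X\,d\rho .
\end{equation}
We will often take $X=\chi(|x-x_0|/r)(x-\bar x)$ with $|\bar x-x_0|\le2r$. Then $|H_X|\le C(n)$, and $H_X=1$ when both points lie in $B_r(x_0)$. For $T\ge4$, we have $|H_X|\le C/T$ when one point lies outside $B_{Tr}(x_0)$. Hence, with balls centered at $x_0$,
\begin{equation}\label{loc}
\Big|\iint H_X\,d\rho\,d\rho-\rho(B_r)^2\Big|+\Big|\int\dv X\,d\rho-n\rho(B_r)\Big|\le C\rho(B_{Tr}\setminus B_r)+\frac CT .
\end{equation}

Our other vector fields come from the following result, \cite[Theorem 1.1]{FS}.

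\begin{thmC}
Let $\mathcal M$ be a metric space, and for $x\in\mathcal M$ let $\Gamma(x)\subset\R^n$ be nonempty, compact and convex. Suppose that on each subset of $\mathcal M$ with at most $2^n$ points there is an $s$-Lipschitz map $X$ with $X(x)\in\Gamma(x)$. Then such a map exists on $\mathcal M$, with Lipschitz constant at most $C(n)s$.
\end{thmC}

We check its hypothesis with three classical facts, see \cite{BCR,vdD}. Sets defined from polynomial inequalities by first order formulas are semialgebraic. A semialgebraic family of nonempty sets has a semialgebraic selection. Finally, a vector valued semialgebraic function $f$ on a half-line is $C^1$ for large $s$, and either it vanishes for large $s$, or
\begin{equation}\label{pui}
f(s)=s^a(v+o(1)),\qquad sf'(s)=s^a(av+o(1))\quad\mbox{as }s\to\infty,
\end{equation}
with $v\ne0$. We call $a$ the exponent of $f$. In particular, $sf'(s)\to0$ if $f$ is bounded.

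\begin{lem}\label{field}
Let $f_1,\dots,f_p$ be polynomials bounded from below. There are a Lipschitz vector field $X$ on $\R^n$ and $C>0$ such that $X\cdot\nabla f_l\ge f_l-C$ for all $l$.
\end{lem}

\begin{proof}
For $s\ge1$, consider the compact convex sets
$$\Gamma_s(x)=\big\{\xi:\ |\xi|\le s(1+|x|),\ \ \xi\cdot\nabla f_l(x)\ge f_l(x)-s\ \mbox{ for all }l\big\}.$$
By Theorem C, it suffices to find $s$ such that any points $x_1,\dots,x_{2^n}$ admit $\xi_i\in\Gamma_s(x_i)$ with $|\xi_i-\xi_j|\le s|x_i-x_j|$. Suppose that there is a counterexample $(x_i(s))$ for each $s$. We may take it semialgebraic in $s$. Put $\xi_i=Nsx_i'(s)$, where $N>0$ is a constant. By \eqref{pui}, for large $s$,
$$|\xi_i|\le CN|x_i|,\qquad|\xi_i-\xi_j|\le CN|x_i-x_j|.$$
Moreover $\xi_i\cdot\nabla f_l(x_i)=Ns(f_l\circ x_i)'$. This tends to $0$ if $f_l\circ x_i$ is bounded near $s=\infty$. Otherwise $f_l\circ x_i\to+\infty$ with a positive exponent, and we can fix $N$ so that $Ns(f_l\circ x_i)'\ge f_l\circ x_i$ for large $s$ and all such $i,l$. Thus the $\xi_i$ meet all the requirements when $s$ is large, a contradiction.
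\end{proof}

Using in \eqref{poho} the field associated with $P$, we obtain for every equilibrium with $|\tau|\le1$
\begin{equation}\label{tight}
\int P\,d\rho\le C(P)(1+\beta).
\end{equation}

\subsection{Compactness}
Step 1 below is a version of the quantization phenomenon, see \cite{BM,M2,OS}. Steps 2 and 3 give a sign in the spirit of \cite{CLin}.

\begin{prop}\label{comp}
Let $P$ be coercive. Let $\rho_j$ be equilibria for $(W_j,\beta_j)$, where $W_j=nP+\tau_j\ln(1+|x|^2)$, $\tau_j\to0$, $\beta_j\to\beta>0$ and $\beta_j\ge\beta$. Assume that $(nP,\beta)$ has no equilibrium. Then $\beta=2nk$ for an integer $k$, and there are distinct points $p_1,\dots,p_k$ such that
\begin{equation}\label{bal}
\nabla P(p_i)=-2\sum_{l\ne i}\frac{p_i-p_l}{|p_i-p_l|^2}\;\;\mbox{for all }i,\qquad\min_i\Delta P(p_i)\le0 .
\end{equation}
\end{prop}

\begin{proof}
Write $\rho_j=A_je^{-W_j-\beta_jU_j}$. We pass to subsequences freely.

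\medskip
{\it Step 1}. Concentration.

By \eqref{gorin} and \eqref{tight}, $\rho_j$ converges weakly to a probability measure $\nu$, and $U_j\le\ln(1+|x|)+C$. Hence $\rho_j\ge c_RA_j$ in each ball $B_R$, and $A_j\le C$. Let $S=\{p:\nu(\{p\})\ge1/\beta\}$.

If $x_0\notin S$, there is $r\le1/4$ with $\beta_j\rho_j(B_{2r}(x_0))\le1$ for large $j$. By Jensen's inequality, in $B_r(x_0)$ the function $\rho_j$ is bounded by a constant times the convolution of $|x|^{-1}$ with a probability measure. So $\rho_j$ is bounded in $L^2(B_r(x_0))$, and $U_j\ge-C$ in $B_{r/2}(x_0)$. For $|x_0|$ large, this works uniformly with $r=1/4$. Therefore, for any $\delta>0$,
\begin{equation}\label{away}
\rho_j\le C_\delta A_je^{-W_j}\quad\mbox{outside }\bigcup_{p\in S}B_\delta(p).
\end{equation}
If $S$ were empty, $A_j$ would stay away from $0$ and $U_j$ would be bounded in $C^1_{loc}$. By dominated convergence we would get an equilibrium for $(nP,\beta)$. So $S\neq\emptyset$.

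Let $p\in S$ and $m=\nu(\{p\})$. Apply \eqref{poho} and \eqref{loc} with $x_0=\bar x=p$, and let successively $j\to\infty$, $r\to0$, $T\to\infty$. We find $\beta m^2/2=nm$, that is, $\beta m=2n$. Near $p$, we have $\limsup U_j(x)\le m\ln|x-p|+C$. As $|x-p|^{-2n}$ is not integrable, Fatou's lemma forces $A_j\to0$. By \eqref{away}, we conclude that $\nu=\frac1k\sum_{i=1}^k\delta_{p_i}$ and $\beta=2nk$.

Now take in \eqref{poho} a compactly supported field which is constant near $p_i$ and zero near the other points of $S$. In the limit, we get the equalities in \eqref{bal}.

\medskip
{\it Step 2}. The profile near $p_i$.

Fix $\delta$ such that the balls $\overline B_{7\delta}(p_i)$ are disjoint. Let $\mu_i^{-n}=\rho_j(x_i)$ be the maximum of $\rho_j$ on $\overline B_{7\delta}(p_i)$; we omit the index $j$. Then $\mu_i\to0$ and $x_i\to p_i$. The probability densities $\omega_j(z)=\mu_i^n\rho_j(x_i+\mu_iz)$ satisfy $\omega_j\le\omega_j(0)=1$ for $|z|\le6\delta/\mu_i$, and
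$$\nabla\ln\omega_j(z)=-\mu_i\nabla W_j(x_i+\mu_iz)-\beta_j\int\frac{z-y}{|z-y|^2}\,\omega_j(y)dy .$$
The right hand side is locally bounded. So $\omega_j\to\omega>0$ locally uniformly, and the identity passes to the limit. The function $u$ defined by $e^{nu}=k|\Sp^n|\omega$ then satisfies \eqref{int} with $P=0$. By Theorem A, $\omega$ has mass $1/k$ and is radial about its maximum point $0$.

Given $\e>0$, choose $R$ such that, for large $j$, the $\omega_j$-mass of $B_R$ is at least $1/k-\e$. The mass of $\{R\le|y|\le6\delta/\mu_i\}$ is then at most $2\e$. For $2R\le|z|\le3\delta/\mu_i$, we have
$$\ln\omega_j(z)\le C+\beta_j\int\ln\frac{|y|}{|z-y|}\,\omega_j(y)dy .$$
The logarithm is at most $\ln(2R/|z|)$ for $|y|\le R$, and at most $\ln2$ for $|y|\ge6\delta/\mu_i$. In between, it is at most $\ln(1+|z|)+\ln^+(1/|z-y|)$, and there $\omega_j\le1$. Hence $\omega_j(z)\le C|z|^{-\beta_j(1/k-3\e)}$. Since $\beta/k=2n\ge n+3$, a small $\e$ gives
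\begin{equation}\label{decay}
\omega_j(z)\le C(1+|z|)^{-n-\frac52}\quad\mbox{for }|z|\le3\delta/\mu_i .
\end{equation}

Put $B^i=B_\delta(p_i)$, and let $m_i$ and $c_i$ be the mass and the barycenter of $\rho_j|_{B^i}$. On $\partial B^i$ we have $cA_j\le\rho_j\le C\mu_i^{5/2}$. This bound, \eqref{decay} and the symmetry of $\omega$ yield, for each $i$ and with a constant $\theta>0$,
\begin{equation}\label{mom}
\begin{gathered}
A_j=o(\mu_i^2),\qquad\int_{B^i}|x-c_i|^3d\rho_j=o(\mu_i^2),\\
\int_{B^i}(x-c_i)\otimes(x-c_i)\,d\rho_j=\mu_i^2\big(\theta\,{\rm Id}+o(1)\big).
\end{gathered}
\end{equation}

{\it Step 3}. The sign.

Suppose that $\Delta P(p_i)>0$ for all $i$. The functions
$$\Phi_i(x)=W_j(x)+\beta_j\sum_{l\ne i}\int_{B^l}\ln|x-y|\,d\rho_j(y)$$
are bounded in $C^3(B^i)$. As the logarithm is subharmonic, $\Delta\Phi_i(c_i)\ge n\Delta P(p_i)+o(1)$. Integrate $\dv((x-c_i)\rho_j)$ over $B^i$. By \eqref{away}, the boundary term and the contribution of the mass outside $\bigcup B^l$ are $O(A_j)$. So
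\begin{align*}
nm_i-\frac{\beta_j}2m_i^2&=\int_{B^i}(x-c_i)\cdot\nabla\Phi_i\,d\rho_j+O(A_j)\\
&=\mu_i^2\big(\theta\Delta\Phi_i(c_i)+o(1)\big).
\end{align*}
Here we expanded $\nabla\Phi_i$ at the barycenter $c_i$ and used \eqref{mom}. Thus $\beta_jm_i\le2n-c\mu_i^2$ with $c>0$. Since $\sum m_i=1-O(A_j)$, we get $\beta_j<2nk=\beta$ for large $j$, a contradiction.
\end{proof}

\subsection{Solutions with large volume}
Let $D$ be the closed unit ball of $\R^\ell$. Denote by $\pi:D\to D/\partial D=\Sp^\ell$ the quotient map, and put $*=\pi(\partial D)$. We say that a coercive polynomial $F$ has property (L) if there are $\ell\ge1$ and $h_1<h$ such that, for every small $\e>0$, we can find continuous maps $\gamma:D\to\R^n$ and $\varphi:\R^n\to\Sp^\ell$ satisfying:
\begin{itemize}
\item $F\circ\gamma\le h+\e$ in $D$, and $F\circ\gamma\le h_1$ on $\partial D$;
\item $\varphi=*$ on $\{F\le h-\e\}$;
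\item $\varphi\circ\gamma$ is homotopic to $\pi$ through maps sending $\partial D$ to $*$.
\end{itemize}

\begin{prop}\label{minmax}
Let $F_\lambda$ be polynomials which satisfy \eqref{gorin} uniformly and converge locally uniformly, as $\lambda\to\infty$, to a polynomial $F$ with property {\rm(L)}. For any integer $k\ge1$ there is $\lambda_k$ such that the following holds. If $\lambda\ge\lambda_k$ and $2nk\le\beta<2n(k+1)$, then for almost every $b\in(2nk,2n(k+1))$ there is an equilibrium for
$$\Big(n\lambda F_\lambda+\frac{\beta-b}2\ln(1+|x|^2),\ b\Big).$$
\end{prop}

\begin{proof}
We may assume $\min F=F(p_0)=0$, so that $h>h_1\ge0$. Put $\Lambda=n\lambda$ and $a=2n/b\in(\frac1{k+1},\frac1k)$. Fix $\e<\min\{h/4,h-h_1\}$ so small that, for all these $a$,
$$c_-(b):=\Lambda\big\{(a+\e)[(k-1)(h+\e)+h_1]+3\e\big\}<c_+(b):=\Lambda\big\{ka(h-\e)-2\e\big\}.$$
Let $\gamma,\varphi$ be given by (L). We identify $\R^n\cup\{\infty\}$ with $\Sp^n$. Outside a ball containing $\{F\le h+\e\}$, we replace $\varphi$ by its composition with the inversion in that ball. Then $\varphi$ is continuous on $\Sp^n$. For $\lambda$ large,
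\begin{equation}\label{Flow}
F_\lambda\ge-\e\;\;\mbox{in }\R^n,\qquad F_\lambda\ge h-2\e\;\;\mbox{in }\{\varphi\ne*\}.
\end{equation}
Below, the constants $C,c$ do not depend on $\lambda,\beta,b$, nor on the number $r_0$ of Step 4.

\medskip
{\it Step 1}. The functional.

As in \cite{CC,H1}, we work on the sphere. Let $\sigma$ be its normalized measure, and let $\mathcal P$ be the Paneitz operator, whose eigenvalues are $\Gamma(i+n)/\Gamma(i)$. Let $\mathcal H$ be the space of functions in $H^{n/2}(\Sp^n)$ with mean zero, normed by $\|w\|^2=\frac2{(n-1)!}\int w\mathcal Pw\,d\sigma$. The Green kernel is
$$G(x,y)=-\ln|x-y|+\tfrac12\ln(1+|x|^2)+\tfrac12\ln(1+|y|^2)+C(n),$$
which is, up to a constant, minus the logarithm of the chordal distance. Thus $\langle G\mu,w\rangle=\int w\,d\mu$ for any probability measure $\mu$ with density in $L^2(\sigma)$. Beckner's inequality \cite{B} and its dual form read
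\begin{equation}\label{beck}
\ln\int e^wd\sigma\le\frac{\|w\|^2}{4n},\qquad n\|G\mu\|^2\le\int\ln\frac{d\mu}{d\sigma}\,d\mu .
\end{equation}
Set $K=e^{-\Lambda F_\lambda}(1+|x|^2)^{-\beta/2}$. Since $\beta\ge2n$, we have $K\,dx\le Ce^{-\Lambda F_\lambda}d\sigma$. Define
$$J_b(w)=\frac{\|w\|^2}{2b}-\ln\int_{\R^n}Ke^wdx,\qquad\rho_w=\frac{Ke^w}{\int Ke^wdx}.$$
By \eqref{beck}, $J_b$ is $C^1$ on $\mathcal H$ with gradient $w/b-G\rho_w$, and $w\mapsto G\rho_w$ is compact. So bounded Palais--Smale sequences are relatively compact. At a critical point, $w=bG\rho_w$ is continuous on $\Sp^n$, and $\rho_w$ is an equilibrium as required.

\medskip
{\it Step 2}. A map which is not null-homotopic.

Let $\cB$ be the set of probability measures on $\Sp^\ell$ supported in at most $k$ points. Let $\cB'\subset\cB$ consist of those with at most $k-1$ atoms other than $*$. Add to $D$ an isolated point $o$, with $\gamma(o)=p_0$ and $\pi(o)=*$. Among the finitely supported probability measures on $D\cup\{o\}$, consider
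\begin{itemize}
\item $\cK_1$: those with at most $k$ atoms, all in $D$;
\item $\cK_2$: those with at most $k$ atoms in $D$, of which at most $k-1$ are interior, and with arbitrary mass at $o$.
\end{itemize}
Let $\cK=\cK_1\cup\cK_2$. Finitely many moments identify all these spaces, with the weak topology, with compact semialgebraic sets. In particular the pairs $(\cK,\cK_2)$ and $(\cB,\cB')$ can be triangulated.

The push-forward $\pi_\#:(\cK,\cK_2)\to(\cB,\cB')$ maps $\cK\setminus\cK_2$ homeomorphically onto $\cB\setminus\cB'$, which is a nonempty manifold of dimension $N=(\ell+1)k-1\ge1$. Moreover $\cK_2$ is star-shaped about $\delta_o$. With coefficients in $\mathbb Z_2$, we get
$$H_N(\cK)\cong H_N(\cK,\cK_2)\cong H_N(\cB,\cB')\ne0,$$
the last group containing the fundamental class of that manifold. This isomorphism factors through $H_N(\cB)$. Hence $\pi_\#:\cK\to\cB$ is not null-homotopic, and neither is $(\varphi\circ\gamma)_\#$.

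Finally, a compact semialgebraic set is a neighborhood retract. So there is $\delta>0$ such that $\cB$ is a retract of the set $\cN$ of probability measures $\mu$ on $\Sp^\ell$ satisfying
$$\int\dist(\cdot,Z)\,d\mu<2\delta\quad\mbox{for some set $Z$ of at most $k$ points}.$$

{\it Step 3}. For $\lambda$ large, $\varphi_\#\rho_w\notin\cN$ implies $J_b(w)\ge c_+(b)$.

This is a weighted form of the improved inequality of Chen \& Li \cite{CLi}. For any set $Z$ of at most $k$ points, $\varphi_\#\rho_w$ gives mass at least $\delta/2$ to $\{\dist(\cdot,Z)\ge\delta\}$. So we can select, one after another, sets $E_0,\dots,E_k\subset\Sp^\ell$ with diameter at most $\delta/4$, mass at least $c$, and mutual distances at least $\delta/2$. We number them so that $*\notin E_i$ for $i\ge1$. By uniform continuity, the sets $\Omega_i=\varphi^{-1}(E_i)$ are at distance at least $c$ from each other in $\Sp^n$.

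Let $\mu_i$ be the normalized restriction of $e^w\sigma$ to $\Omega_i$. Then $\langle G\mu_i,G\mu_l\rangle\le C$ for $i\ne l$, and by \eqref{beck},
$$\ln\int_{\Omega_i}e^wd\sigma=\int w\,d\mu_i-\int\ln\frac{d\mu_i}{d\sigma}\,d\mu_i\le\langle w,G\mu_i\rangle-n\|G\mu_i\|^2 .$$
Take $\theta_0=1-ka$ and $\theta_1=\dots=\theta_k=a$. As $0<b\theta_i\le2n$,
\begin{align*}
\sum_i\theta_i\ln\int_{\Omega_i}e^wd\sigma&\le\frac{\|w\|^2}{2b}+\frac b2\Big\|\sum_i\theta_iG\mu_i\Big\|^2-n\sum_i\theta_i\|G\mu_i\|^2\\
&\le\frac{\|w\|^2}{2b}+C.
\end{align*}
On the other hand, $\rho_w(\Omega_i)\ge c$ gives
$$\ln\int Ke^wdx\le C-\Lambda\inf_{\Omega_i}F_\lambda+\ln\int_{\Omega_i}e^wd\sigma.$$
Averaging with the weights $\theta_i$ and using \eqref{Flow}, we get $J_b(w)\ge\Lambda[ka(h-\e)-\e]-C$, which proves the claim.

\medskip
{\it Step 4}. Test functions.

Fix $r_1\in(0,1)$ such that, on any ball of radius $2r_1$ centered in $\gamma(D)\cup\{p_0\}$, the oscillations of $F$ and $\varphi$ are at most $\e$ and $\delta$ respectively. Let $r_0\in(0,r_1)$, $a'=\min\{a+\e,1/k\}$ and $\eta=(a'-a)/2$. For $\zeta\in\cK$, write $\nu=\gamma_\#\zeta=\sum m_i\delta_{x_i}$ and
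$$g(x,s)=\eta s+\int\chi\Big(\frac{|x-y|}s\Big)d\nu(y).$$
Let $r(x)$ be the least $s\in[r_0,r_1]$ with $g(x,s)\ge a'$, and $r(x)=r_1$ if there is none. Since $g$ is strictly increasing in $s$, $r(x)$ is continuous in $(x,\zeta)$. Set
$$f_\zeta=\sum_im_i\frac{\mathbf 1_{B_{r(x_i)}(x_i)}}{|B_{r(x_i)}|},\qquad w_\zeta=b\,Gf_\zeta .$$
The map $\zeta\mapsto w_\zeta$ is continuous from $\cK$ to $\mathcal H$. By Jensen's inequality, for $\lambda$ large,
\begin{align*}
J_b(w_\zeta)&\le\int f_\zeta\ln\frac{f_\zeta}K\,dx-\frac b2\|Gf_\zeta\|^2\\
&\le\Lambda\Big(\int F\,d\nu+2\e\Big)+nI+\frac b2\sum_{i,l}m_im_l\ln d_{il}+C,
\end{align*}
where $d_{il}=|x_i-x_l|+r(x_i)+r(x_l)$ and
$$I=\sum_im_i\ln\frac{r_1}{r(x_i)}=\int_0^{r_1}\nu(\{r\le s\})\frac{ds}s .$$

Suppose that $r(x_i)\le s<r_1$. Then $\nu(B_{2s}(x_i))\ge a'-\eta=a+\eta$. Each $x_l$ in this ball satisfies $g(x_l,4s)\ge g(x_i,s)\ge a'$, so $r(x_l)\le4s$ and $d_{il}\le7s$. Since $\ln d_{il}\le C-\int_0^{r_1}\mathbf 1_{\{d_{il}\le7s\}}\,ds/s$, the double sum is at most $C-(a+\eta)I$. Recalling that $ab=2n$, we get for $\lambda$ large
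\begin{equation}\label{upper}
J_b(w_\zeta)\le\Lambda\Big(\int F\,d\nu+3\e\Big)-\frac{b\eta}2I .
\end{equation}
Note also that $w_\zeta\ge-C$ everywhere, and that $w_\zeta\le C$ on $E=\{\dist(\cdot,\supp\nu)\ge2r_1\}$. We distinguish two cases.

\smallskip
(a) {\sl All the atoms of $\nu$ have mass less than $a'$.} Then $\zeta\in\cK_2$, because $a'\le1/k$. So $\int F\,d\nu\le a'[(k-1)(h+\e)+h_1]$, and $J_b(w_\zeta)\le c_-(b)$. The set $Z=\varphi(\supp\nu)\cup\{*\}$ has at most $k$ points. By \eqref{Flow} and $\int_{B_{r_1}(p_0)}K\,dx\ge ce^{-2\e\Lambda}$, we have for $\lambda$ large
$$\rho_{w_\zeta}\big(E\cap\{\varphi\ne*\}\big)\le Ce^{-\Lambda(h-4\e)}<\delta/2.$$
This is our last requirement on $\lambda$, so $\lambda_k$ is independent of $\beta$ and $b$.

\smallskip
(b) {\sl Some atom of $\nu$ has mass at least $a'$.} Then $I\ge a'\ln(r_1/r_0)$. For fixed $\lambda,\beta,b$, \eqref{upper} shows that $J_b(w_\zeta)\to-\infty$ as $r_0\to0$, uniformly for such $\zeta$. We fix $r_0$ so small that $J_b(w_\zeta)\le c_-(b)$ and
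$$\rho_{w_\zeta}(E)\le Ce^{J_b(w_\zeta)}\int K\,dx<\delta/2.$$
In this case we put $Z=\varphi(\supp\nu)$, which has at most $k$ points.

\smallskip
In both cases, $\int\dist(\varphi,Z)\,d\rho_{w_\zeta}<2\delta$. Hence the segment from $(\varphi\circ\gamma)_\#\zeta$ to $\varphi_\#\rho_{w_\zeta}$ lies in $\cN$. By Step 2, the map $\zeta\mapsto\varphi_\#\rho_{w_\zeta}$ is not null-homotopic in $\cN$.

\medskip
{\it Step 5}. Conclusion.

Fix $b_0\in(2nk,2n(k+1))$ and the corresponding map $\zeta\mapsto w_\zeta$. Let $c(b)=\inf_\psi\max J_b\circ\psi$, where $\psi$ runs over the continuous $\mathcal H$-valued extensions of this map to the cone over $\cK$. By Step 4, the image of each $\psi$ contains some $w$ with $\varphi_\#\rho_w\notin\cN$. By Step 3, for $b$ near $b_0$,
\begin{equation}\label{gap}
c(b)\ge c_+(b)>\max_{\zeta\in\cK}J_b(w_\zeta).
\end{equation}

We now follow \cite{S}. The function $c$ is nonincreasing, hence differentiable almost everywhere. Let $b$ be a point of differentiability, $b_j\uparrow b$ and $e_j=\frac1{2b_j}-\frac1{2b}$. Choose $\psi_j$ with $\max J_{b_j}\circ\psi_j\le c(b_j)+e_j$. Then $\max J_b\circ\psi_j\to c(b)$. Moreover, any $w$ in the image of $\psi_j$ with $J_b(w)\ge c(b)-e_j$ satisfies
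$$\|w\|^2\le\frac{c(b_j)-c(b)}{e_j}+2,$$
which is bounded in $j$. If $J_b$ had no bounded Palais--Smale sequence at the level $c(b)$, the deformation lemma would push $\psi_j$ below $c(b)$ for large $j$. By \eqref{gap}, the $w_\zeta$ would not move, which contradicts the definition of $c(b)$. Thus $J_b$ has a critical point. As $b_0$ is arbitrary, the proof is finished.
\end{proof}

\subsection{Proof of Theorem \ref{main} completed}
Let $d=\deg P$. By \eqref{hyp}, the leading part $P_d$ is nonnegative, so $d\ge4$ is even. After a rotation, $P_d(1,0,\dots,0)>0$. Write $x=(x_1,x')$. There is a cone $\mathcal C=\{|x'|\le c|x_1|\}$ in which $P\ge c|x|^d-C$. We take
$$q=M|x'|^2-x_1^2,\qquad P_t=P+tq,\qquad R=t^{\frac1{d-2}},\qquad\lambda=R^d .$$
The constant $M\ge1$ will depend only on $P$. We first require that $q\ge2|x|^2$ outside $\mathcal C$. Then
$$F_\lambda(x):=\lambda^{-1}P_t(Rx)=R^{-d}P(Rx)+q(x)$$
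satisfies $F_\lambda\ge|x|^2-C$ for large $t$, and converges to $F=P_d+q$.

Let us check (L) with $\ell=1$. The function $F$ is even, nonnegative on $\{x_1=0\}$, and has a negative minimum $h_1=F(\pm p_0)$. Let $h\ge0$ be the infimum of $\max F\circ\gamma$ over the paths $\gamma:[-1,1]\to\R^n$ from $p_0$ to $-p_0$. Choose such a path with $F\circ\gamma\le h+\e$. The component $\Omega$ of $p_0$ in $\{F<h\}$ does not contain $-p_0$. Take a continuous $\psi:\R^n\to[-1,1]$ equal to $-1$ on $\{F\le h-\e\}\cap\Omega$ and to $1$ on $\{F\le h-\e\}\setminus\Omega$. Then $\varphi=\pi\circ\psi$ has the required properties.

By Theorem B, we need only consider $|\Sp^n|\le V\le V_0$, which involves finitely many values of $k$. Let $t$ be large, and suppose that such a $V$ is not in $\V(P_t)$. Apply Proposition \ref{minmax} along a sequence $b_j\downarrow\beta=2nV/|\Sp^n|$, and then Proposition \ref{comp}. Undoing the dilation, we get $k\le V_0/|\Sp^n|$ points $p_i$ satisfying \eqref{bal} for $P_t$. In particular, for any Lipschitz field $Y$,
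\begin{equation}\label{vir}
\sum_iY(p_i)\cdot\nabla P_t(p_i)=-\sum_{i\ne l}H_Y(p_i,p_l)\le k^2\,{\rm Lip}(Y).
\end{equation}

Let $X$ be given by Lemma \ref{field} for the polynomials $P+C_0|x|^2$ and $|x'|^2$. If $R^2\ge M$ and $|x|\ge R$, then
$$X\cdot\nabla P_t\ge P+tM|x'|^2-C_1t|x|^2,$$
with $C_1$ independent of $M$ and $t$. In $\mathcal C$, the right hand side exceeds $t|x|^2$ for $|x|\ge LR$, where $L\ge1$ is independent of $M$ and $t$. Outside $\mathcal C$, the same is true if $M$ is large. The field $Y=[1-\chi(|x|/(LR))]X$ has a Lipschitz constant bounded independently of $t$. It satisfies $Y\cdot\nabla P_t\ge0$ everywhere, and $Y\cdot\nabla P_t\ge tR^2$ outside $B_{2LR}$. By \eqref{vir}, all the $p_i$ lie in $B_{2LR}$ when $t$ is large. But in this ball,
$$\Delta P_t\ge t\big[2(n-1)M-2-CL^{d-2}\big]>0,$$
provided that $M$ was fixed large enough. This contradicts \eqref{bal}. \qed

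\begin{proof}[Proof of Corollary \ref{cor}]
The sufficiency of \eqref{hyp} is given by Theorem \ref{main}. Conversely, let $V\in\V(P+q)$. By Theorem A, $P+q$ is bounded from below, which gives the lower bound in \eqref{hyp}. If $\deg P\le2$, then $P+q$ is convex with a minimum point $x_0$, so $(x-x_0)\cdot\nabla(P+q)\ge0$. For compactly supported fields, \eqref{poho} holds without any decay assumption on $\rho=e^{nu}/V$. Using \eqref{loc} with $\bar x=x_0$, and letting $r\to\infty$ and then $T\to\infty$, we get $\beta\le2n$. This contradicts $V>|\Sp^n|$.

For the last assertion, apply Theorem \ref{main} to $P=\sum_{i=1}^n(ix_i^4+x_ix_{i+1}^2)$, where $x_{n+1}=x_1$. By \eqref{asy}, an isometry $x\mapsto Ox+v$ preserving $u$ preserves the terms of degree three and four. Then $O$ preserves $\Delta\sum ix_i^4=12\sum ix_i^2$, so it is diagonal. Comparing the cubic terms gives $v=0$ and $O={\rm Id}$.
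\end{proof}

\section{Proof of Theorem \ref{morse}}
The volumes less than $|\Sp^n|$ are covered by Theorem B. The critical set of $P$ is discrete and semialgebraic, hence finite. We glue, with a cut-off function, the field $\nabla P$ in a large ball and the field of Lemma \ref{field} outside. This gives a Lipschitz field $Y$ such that $Y\cdot\nabla P\ge0$, with a positive lower bound outside any neighborhood of the critical set.

\medskip
(i) The only critical point $p$ is a nondegenerate minimum. So we can arrange in addition that $Y=x-p$ in a small ball $B$ centered at $p$. For an equilibrium associated with $(n\lambda P,\beta)$, \eqref{poho} gives
$$\frac\beta2-n\le C(1+\beta)\rho(\R^n\setminus B)-n\lambda\int Y\cdot\nabla P\,d\rho .$$
The right hand side is negative if $\beta\le2nV_0/|\Sp^n|$ and $\lambda$ is large. Hence $V<|\Sp^n|$.

\medskip
(ii) We claim that $P$ has property (L). Let $h$ be the largest critical value, attained at a critical point $p$ of index $\ell$. In Morse coordinates near $p$, we have $P=h-|\xi|^2+|\xi'|^2$ with $\xi\in\R^\ell$. For small $\e$, Morse theory \cite[\S3]{Mi} shows that $\R^n$ retracts onto $\{P\le h-\e\}$ with one cell attached for each critical point at the level $h$. The cell at $p$ is $\{|\xi|^2\le\e,\ \xi'=0\}$. This retract is connected and contains another critical point, so $\ell\ge1$.

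Let $\varphi$ be the retraction, followed by the map which collapses to $*$ the complement of the open cell at $p$. Let $\gamma(\xi)=(\e_0\xi,0)$ in Morse coordinates, with $\e_0$ small and fixed. Then (L) holds with $h_1=h-\e_0^2$.

We apply Propositions \ref{minmax} and \ref{comp} with $F_\lambda=P$. For $\lambda$ large, a volume $V\le V_0$ can be missing from $\V(\lambda P)$ only if $V=k|\Sp^n|$ and some points $p_1,\dots,p_k$ satisfy \eqref{bal} for $\lambda P$. As in \eqref{vir}, we have $\lambda\sum Y(p_i)\cdot\nabla P(p_i)\le Ck^2$. So the $p_i$ approach the critical set as $\lambda\to\infty$. If $\Delta P>0$ on this set, \eqref{bal} is impossible for large $\lambda$. \qed

\section{Proof of Theorem \ref{univ}}
A coercive polynomial has even degree. If $n\le6$ and $\deg P\le n-1$, this degree is at most four. So it is enough to prove (i) and (ii).

\subsection{A polynomial of degree six giving all volumes}
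Let $P$ be given by \eqref{P6}. Put $W=nP$, $r=|y|$ and $f=z_1(r^2-1)-z_2$. The idea is that $P$ has a valley made of circles, whose radius decreases as $z_2$ becomes large. The logarithmic attraction pushes the mass along this valley, to a place where the walls are steep enough to prevent its collapse.

By Theorem B, we may assume $\beta\ge2n$. In this subsection, $C$ is independent of $\beta$ and of $\lambda\ge1$. We have $P\ge0$ and $P\ge c|x|-C$, so
\begin{equation}\label{intW}
\int(1+|\ln r|)e^{-W/2}dx\le C.
\end{equation}
We call a set or a function invariant if it is preserved by the rotations of $y$. For an invariant density $\rho$, averaging over circles gives $U_\rho(x)=\int\mathsf k(x,x')\,d\rho(x')$, where
\begin{equation}\label{ker}
\mathsf k(x,x')=\ln\frac{d_++d_-}2\ge\max\{\ln r,\ \ln r',\ \ln|z-z'|\}
\end{equation}
and $d_\pm^2=(r\pm r')^2+|z-z'|^2$.

\medskip
{\it Step 1}. An obstacle problem.

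We will choose a compact invariant set $\Omega\subset\{r\ge1/2\}$ with nonempty interior. Let $\vartheta=+\infty$ in $\Omega$, and $\vartheta=\beta^{-1}e^{-W/2}$ elsewhere. For both choices made below, $\int_{\R^n\setminus\Omega}\vartheta\,dx\le1/4$ when $\lambda$ is large. We minimize the free energy (see \cite{CLMP})
$$\cE(\rho)=\int\Big(\ln\rho+W+\frac\beta2U_\rho\Big)d\rho$$
among the invariant probability densities $\rho\le\vartheta$. For these densities, \eqref{intW} and \eqref{ker} give
\begin{equation}\label{Ulow}
U_\rho\ge\int_\Omega\ln r\,d\rho-\frac C\beta\ge-C .
\end{equation}
The potentials $U_\rho$ are locally equicontinuous, since $\mathsf k$ is continuous on $\R^n\times\Omega$ and $\rho\le\vartheta$ outside $\Omega$. Their growth is uniformly logarithmic. A minimizing sequence is tight and has bounded entropy, so it is weakly relatively compact in $L^1$. By lower semicontinuity, a minimizer $\rho$ exists.

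Varying along segments, we see that $\rho$ also minimizes the strictly convex functional $\tilde\rho\mapsto\int(\ln\tilde\rho+W+\beta U_\rho)\,d\tilde\rho$ in the same class. Hence, for some $\mu\in\R$,
$$\rho=\min\big\{\vartheta,\ e^{\mu-W-\beta U_\rho}\big\}.$$
Using $\rho(\ln\rho+W)\ge-e^{-W}$, \eqref{Ulow} and $\beta\rho(\R^n\setminus\Omega)\le C$, we find
\begin{equation}\label{mu}
\mu\,\rho(\Omega)=\int_\Omega(\ln\rho+W+\beta U_\rho)\,d\rho\le2\cE(\rho)+C,\qquad\rho(\Omega)\ge\frac34 .
\end{equation}
The density $\rho$ is an equilibrium for $(nP,\beta)$ as soon as the obstacle is inactive, that is,
\begin{equation}\label{goal}
\mu-\beta U_\rho-W/2\le-\ln\beta\quad\mbox{outside }\Omega .
\end{equation}

{\it Step 2}. The case $2n\le\beta\le\sqrt\lambda$.

Take $\Omega=\{P\le\lambda/100\}$. In $\Omega$, we have $|f|\le\frac1{10}$ and $z_1\ge\frac9{10}+z_2^2$. So $|r^2-1|=|z_2+f|/z_1\le3/4$, as needed. Testing $\cE$ with the uniform density on the $\lambda^{-1}$-neighborhood of the circle $\{r=1,\ z=(1,0,\dots,0)\}$, we get $\cE(\rho)\le C(\beta+\ln\lambda)$. By \eqref{Ulow} and \eqref{mu}, $\mu-\beta U_\rho\le C\sqrt\lambda$. As $W/2\ge\lambda/100$ outside $\Omega$, \eqref{goal} holds for large $\lambda$.

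\medskip
{\it Step 3}. The case $\beta>\sqrt\lambda$.

Here $\beta$ is large when $\lambda$ is, and $o(1)$ refers to $\beta\to\infty$, uniformly in $\lambda$. Put
$$L=\beta^{1/3},\qquad\delta=\frac1{128(n+2)},\qquad\Omega=\{P\le\beta,\ z_2\ge\delta L\}.$$
In $\Omega$, both $|f|$ and $|z_1-1-z_2^2|$ are at most $L^{3/2}=o(z_2^2)$. Therefore
\begin{equation}\label{lnr}
\ln r=(1+o(1))\frac{z_2+f}{2z_2^2}=o(1)\quad\mbox{in }\Omega .
\end{equation}
We claim that, if $\lambda\ge2\delta^{-3}$ is large,
\begin{equation}\label{valley}
\frac W2+\frac\beta2\ln r\ge\frac\beta{16z_2}\quad\mbox{in }\Omega .
\end{equation}
When $f\ge-z_2/2$, this follows from \eqref{lnr}. When $f<-z_2/2$, both $-\frac\beta2\ln r$ and $\beta/(16z_2)$ are at most $\beta f^2/z_2^3\le\delta^{-3}f^2$, while $W/2\ge\lambda f^2$. This proves \eqref{valley}.

Now test $\cE$ with the uniform density on the $\beta^{-3}$-neighborhood of the circle
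$$z=(1+L^2,L,0,\dots,0),\qquad r^2=1+\frac L{1+L^2}.$$
As $\lambda<\beta^2$, we have $P\le L^2+C$ in this neighborhood, which is thus contained in $\Omega$. Moreover $\mathsf k\le1/L$ for any two of its points. Hence $\cE(\rho)\le(n+1)L^2$, and $\mu\le CL^2$ by \eqref{mu}. On the other hand, by \eqref{intW}, \eqref{ker} and \eqref{valley},
$$\cE(\rho)\ge\int\Big(\ln\rho+\frac W2\Big)d\rho+\int\Big(\frac W2+\frac\beta2\ln r\Big)d\rho\ge\int_\Omega\frac\beta{16z_2}\,d\rho-C.$$
It follows that $\rho(\Omega\cap\{z_2\le2\delta L\})\le32\delta(n+2)=1/4$. So at least half of the mass lies in $\{z_2\ge2\delta L\}$.

Let $x\notin\Omega$. If $P(x)>\beta$, then $W(x)/2\ge\beta$, while $U_\rho\ge-o(1)$ by \eqref{Ulow} and \eqref{lnr}. If instead $z_2<\delta L$, then \eqref{ker} gives $U_\rho(x)\ge\frac12\ln(\delta L)-C$. Since $\mu\le C\beta^{2/3}$, \eqref{goal} holds in both situations. This proves (i). \qed

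\subsection{Polynomials of degree at most four}
Let $P$ be coercive with $\deg P\le4$. We may assume $P\ge0$. Suppose that equilibria $\rho$ for $(nP,\beta)$ exist along a sequence $\beta\to\infty$. Fix an integer $A>1/\kappa$ and put $R=\beta^A$. By \eqref{gorin} and \eqref{tight}, $\rho(B_R)\to1$. We will contradict \eqref{poho} with a field which increases most of the mutual distances, and hardly decreases $P$.

\medskip
{\it Step 1}. We have $\sup_{x_0}\rho\big(B_{\beta^{1/8}}(x_0)\big)\to0$.

The restriction on the degree enters through the inequality
\begin{equation}\label{quartic}
(x-x')\cdot\big(\nabla P(x)-\nabla P(x')\big)\ge-C|x-x'|^2\sqrt{P(x)+P(x')} .
\end{equation}
To see it, write $x=m+he$ and $x'=m-he$ with $|e|=1$. Then $\frac12[P(m+se)+P(m-se)]=g(s^2)$, where $g$ is a polynomial of degree at most two, nonnegative on $[0,\infty)$, with $g''\le C$. The left hand side of \eqref{quartic} equals $2|x-x'|^2g'(h^2)$. Since $0\le g(h^2)+sg'(h^2)+Cs^2$ for all $s\ge0$, we get $g'(h^2)\ge-C\sqrt{g(h^2)}$, and \eqref{quartic} follows.

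Assume that $\rho(B_{\beta^{1/8}}(x_0))\ge m_0>0$ along a subsequence, and let $T=\ln\beta$. By the pigeonhole principle, there is $r\in[\beta^{1/8},\beta^{1/5}]$ with $\rho(B_{Tr}(x_0)\setminus B_r(x_0))\to0$. Let $\tilde\rho=\chi(|x-x_0|/r)\rho$, with mass $\tilde m\ge m_0$ and barycenter $\bar x$. For $X=\chi(|x-x_0|/r)(x-\bar x)$, \eqref{quartic} and \eqref{tight} give
$$\int X\cdot\nabla P\,d\rho=\frac1{2\tilde m}\iint(x-x')\cdot\big(\nabla P(x)-\nabla P(x')\big)d\tilde\rho\,d\tilde\rho\ge-Cr^2\sqrt\beta .$$
Then \eqref{poho} and \eqref{loc} yield $\beta(m_0^2-o(1))\le C\beta^{9/10}$, which is absurd.

\medskip
{\it Step 2}. Construction of a vector field.

Let $\e=1/200$ and $\alpha(s)=\ln s/\ln\beta$. We claim that there is $L=L(n,A)$ with the following property. Given $N$, if $\beta$ is large, then for any $y_1,\dots,y_N\in B_R$ there are vectors $\eta_1,\dots,\eta_N$ and an $L$-Lipschitz field $X$ such that $X\cdot\nabla P\ge-2$ in $\R^n$, and
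\begin{equation}\label{anchor}
\big|X(x)-\eta_j-\alpha(|x-y_j|)(x-y_j)\big|\le4\e|x-y_j|
\end{equation}
whenever $x\in B_R$ and $|x-y_j|\ge\beta^{1/8}$. It is essential that $L$ does not depend on $N$.

Given $(y_j)$, $(\eta_j)$ and $x\in B_{2R}$, let $\Gamma(x)$ be the compact convex set of vectors $\xi$ such that $|\xi|\le3AR$, $\xi\cdot\nabla P(x)\ge-1$, and
$$|\xi-\eta_j-m\e(x-y_j)|\le2\e|x-y_j|\quad\mbox{whenever }\beta^{m\e}\le|x-y_j|\le\beta^{(m+1)\e},$$
for $1\le j\le N$ and integers $0\le m\le(A+1)/\e$. Consider the following assertion on the real number $\beta$.
\begin{itemize}
\item[$(*)$] For all $(y_j)$ in $B_R$ there is $(\eta_j)$ such that any $x_1,\dots,x_{2^n}\in B_{2R}$, pairwise equal or at distance at least $R^{-4}$, admit $\xi_i\in\Gamma(x_i)$ with $|\xi_i-\xi_l|\le5A|x_i-x_l|$.
\end{itemize}
This is a semialgebraic condition. So either it holds for all large $\beta$, or it fails for all large $\beta$. In the second case, choose semialgebraic counterexamples $y_j(\beta)$, and put $\eta_j=\beta y_j'(\beta)$. Next, choose semialgebraic points $x_i(\beta)$ for which these $\eta_j$ fail, and put $\xi_i=\beta x_i'(\beta)$. By \eqref{pui}, the following holds for large $\beta$.
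\begin{itemize}
\item The exponent of a nonzero $x_i$ is at most $A$, so $|\xi_i|\le3AR$.
\item The exponent of a nonzero difference $x_i-x_l$ lies in $[-4A,A]$, so $|\xi_i-\xi_l|\le5A|x_i-x_l|$.
\item As $P\ge0$, we have $\xi_i\cdot\nabla P(x_i)=\beta(P\circ x_i)'\ge-1$.
\item If $\beta^{m\e}\le|x_i-y_j|\le\beta^{(m+1)\e}$, the exponent $a$ of $x_i-y_j$ lies in $[m\e,(m+1)\e]$, and $\xi_i-\eta_j=a(x_i-y_j)+o(|x_i-y_j|)$.
\end{itemize}
This contradicts the choice of the $x_i$. Hence $(*)$ holds for large $\beta$.

Apply Theorem C on a maximal $R^{-4}$-separated subset of $B_{2R}$. Extend the selection to a field on $\R^n$ with Lipschitz constant $C(n)A$. Each point of $B_{2R}$ is within $R^{-4}$ of this subset, and $|\nabla P|+R|\nabla^2P|\le CR^3$ in $B_{2R}$. So, for large $\beta$, the extension satisfies \eqref{anchor}, as well as $|X|\le4AR$ and $X\cdot\nabla P\ge-2$ in $B_{2R}$. Multiplying it by $\chi(|x|/R)$ proves the claim.

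\medskip
{\it Step 3}. Choice of the points $y_j$.

Let $\bar\rho$ be the normalized restriction of $\rho$ to $B_R$. Draw $x,x',y_1,\dots,y_N$ independently with law $\bar\rho$. By symmetry, the event $|x-x'|<\min_j|x-y_j|$ has probability at most $1/(N+1)$. We can thus fix $y_1,\dots,y_N$ so that the set of such pairs $(x,x')$ has $\bar\rho\otimes\bar\rho$-measure at most $1/(N+1)$. Let $X$ be given by Step 2.

By Step 1, outside a set of pairs of $\rho\otimes\rho$-measure at most $1/(N+1)+o(1)$, the following holds. The points $x,x'$ lie in $B_R$, both are at distance at least $\beta^{1/8}$ from all the $y_j$, and $|x-y_j|\le s:=|x-x'|$ for some $j$. Then $s\ge\beta^{1/8}$ and $|x'-y_j|\le2s$. Note that $|\alpha(|v|)-\alpha(s)||v|\le Cs/\ln\beta$ for $0<|v|\le2s$. Applying \eqref{anchor} at $x$ and at $x'$, we get
$$\big|X(x)-X(x')-\alpha(s)(x-x')\big|\le(12\e+o(1))s .$$
So $H_X(x,x')\ge\frac18-12\e-o(1)\ge\frac1{16}$ for these pairs. For the other pairs, $H_X\ge-L$. Fixing $N$ large in terms of $L$, we obtain $\iint H_X\,d\rho\,d\rho\ge1/32$ for large $\beta$. Now \eqref{poho} gives $\beta/64\le nL+2n$, a contradiction. This proves (ii). \qed

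\section{Further remarks and open questions}
The results above do not determine $\V(P)$ for an arbitrary polynomial. The first remaining difficulty concerns the volumes $k|\Sp^n|$. In Theorem \ref{main}, we could choose $q$ so as to make the Laplacian positive at all possible blow-up points. In Theorem \ref{morse}, there is no such freedom.

\medskip\noindent
{\bf Question 1}: In Theorem \ref{morse} (ii), without the condition on $\Delta P$, can a multiple of $|\Sp^n|$ be missing from $\V(\lambda P)$ for all large $\lambda$?

\medskip
A positive answer would show that gaps, which \cite{HY,H2} exclude when the polynomial is free, do appear when it is fixed.

\medskip
In Theorem \ref{univ} (ii), coercivity was used to keep the mass in a ball whose radius is a power of $\beta$. We do not know whether it is needed.

\medskip\noindent
{\bf Question 2}: Is $\V(P)$ bounded for every polynomial of degree four which is bounded from below?

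\end{document}
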